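# Exact position-position auto-correlations of the Lévy-Lorentz gas, and the limits of its equivalence with the Slicer Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lévy-Lorentz gas is a unit-speed random walk between fixed scatterers whose spacings have a power-law tail of index $\beta$. Giberti, Rondoni, Tayyab and Vollmer conjectured that its position-position auto-correlations scale like those of the deterministic Slicer Map. We prove a limit theorem for whole trajectories of the gas, valid for every $\beta>0$. It yields all multi-time correlations of the super-diffusive regime with explicit prefactors, including the infinite-mean case, where even the mean-square displacement had only been derived heuristically. For widely separated times we find a crossover beyond which the auto-correlation factorises. This decides the three conjectures for every $\beta$. The two on short lags hold if and only if $\beta\ne1$. The one with a fixed time has the correct growth if and only if $\beta<1$, and its prefactor differs from that of the Slicer Map. The two-time scaling functions of the two systems differ throughout the super-diffusive regime.

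**Keywords:** Lévy-Lorentz gas, Slicer Map, auto-correlation function, big jump, anomalous transport.

## 1 Introduction

Anomalous transport is usually classified by the exponent $\gamma$ with which the mean-square displacement grows. Very different dynamics can share this exponent, and one hopes to tell them apart through the auto-correlation function of the position,
$$\varphi(s,t):=\mathbb E[r(s)\,r(t)],\qquad s\le t .$$

The Lévy-Lorentz gas (LLg) of Barkai et al. (2000) is a basic example in which the anomaly is caused by a frozen random medium. Burioni et al. (2010) predicted the exponents of its moments. In particular $\gamma=2-\alpha$, with
$$\alpha=\begin{cases}\beta^2/(1+\beta)&\text{for }\beta\le1,\\ \beta-1/2&\text{for }1<\beta\le 3/2,\\ 1&\text{for }\beta>3/2.\end{cases}\tag{1}$$
Vezzani et al. (2019) explained the far tail of the displacement heuristically, by a particle that finds one long gap and then bounces inside it. Limit laws for typical displacements were proved by Bianchi et al. (2016) for finite mean spacing, and by Bianchi et al. (2020) for $\beta<1$. Zamparo (2023) proved the far tail and the moments at a single time, assuming a finite mean spacing.

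Salari et al. (2015) observed that the Slicer Map (SM) with parameter $\alpha$ reproduces the high moments of the super-diffusive LLg. Giberti et al. (2019) computed the auto-correlation of the SM. They conjectured that three of its scalings also hold for the LLg⁺, which is the gas reflected at the origin, and supported this by simulations with $\beta\le0.8$. Vollmer et al. (2021) proposed a universal scaling form for $\varphi$ and compared the LLg with the scaling function of the SM. Tayyab (2024) and Tayyab and Tariq (2025) extended the numerical comparison to three times. To our knowledge, neither these correlation asymptotics nor the moment asymptotics for infinite mean spacing have been proved.

Here we derive both directly from the gas. The picture of one long gap is that of Vezzani et al. and Zamparo. To control it at several times and for infinite mean spacing, we combine an exact decomposition of the position with a monotonicity property and an explicit computation of the rate at which new gaps are found.

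Section 2 contains the main results: Theorem 6 on trajectories, Corollary 7 on moments and multi-time correlations, and Theorems 10, 11 and 13 on $\varphi(s,t)$. Section 3 compares them with the SM and decides the conjectures. Section 4 discusses what remains open. Three technical arguments are placed in the appendices.

## 2 The Lévy-Lorentz Gas

We choose units in which the speed and the minimal spacing $r_0$ equal $1$. Let $L_k$, $k\in\mathbb Z\setminus\{0\}$, be independent copies of a variable $L$ with
$$\mathbb P(L>x)=x^{-\beta},\qquad x\ge1 .$$
The scatterers lie at $Y_0=0$ and $Y_{\pm k}=\pm(L_{\pm1}+\dots+L_{\pm k})$. *Gap $k$* is the interval of length $L_k$ between $Y_k$ and its neighbour on the side of the origin.

The particle visits $Y_{\omega_0},Y_{\omega_1},\dots$ at unit speed, where $\omega$ is independent of the gaps and $\omega_0=0$. For the LLg, $\omega$ is a simple symmetric random walk. For the LLg⁺ it is reflected at $0$. The position at time $t$ is $r(t)$, and the $n$-th step ends at time $T_n$. The mean $\mathbb E$ is taken over both the walk and the gaps. Statements apply to both models unless one is named.

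We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. The symbols $O_P$ and $o_P$ denote orders in probability. We use three standard facts on the walk (Révész, 2013):

- In $n$ steps it crosses a number of gaps of order $\sqrt n$.
- In $n$ steps the largest number of crossings of a single gap is $O_P(\sqrt n)$.
- It needs more than $m$ steps to reach a site at distance $n$ with probability at most $Cn/\sqrt m$.

Let $\sigma_k$ be the time at which the particle first enters gap $k$, and $A_k(t)$ the time it has spent there up to $t$. Define the zigzag
$$z_\ell(a):=\operatorname{dist}(a,2\ell\mathbb Z)\ \text{ for }a\ge0,\qquad z_\ell(a):=0\ \text{ for }a<0 .$$
It is $1$-Lipschitz in $a$, and $0\le z_\ell(a)\le \ell\wedge a_+$. Finally, put
$$N(t):=\sum_k\mathbf 1_{\{\sigma_k\le t\}},\qquad S_x(t):=\sum_k (L_k\wedge x)\mathbf 1_{\{\sigma_k\le t\}},\qquad \mu_x:=\mathbb E[L\wedge x].$$

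**Lemma 1.** *For all $t\geq 0$,*
$$r(t)=\sum_k\operatorname{sgn}(k)\,z_{L_k}\big(A_k(t)\big),\qquad \sup_{u\le t}|r(u)|\le S_t(t).\tag{2}$$

*Proof.* The crossings of gap $k$ are alternately outward and inward, and each lasts $L_k$. Hence $z_{L_k}(A_k(t))$ is the length of the part of gap $k$ that lies between $0$ and $r(t)$. It is at most $L_k\wedge t$, and it vanishes for $t\le\sigma_k$. □

Given $\omega$, the time $\sigma_k$ is a linear combination of the $L_j$, $j\ne k$, with non-negative coefficients. Thus $\sigma_k$ is independent of $L_k$, and both $\mathbf 1_{\{\sigma_k\le t\}}$ and $N(t)$ are non-increasing in every gap length. We exploit this through the Chebyshev–Harris inequality.

**Lemma 2.** *Let $k_1,\dots,k_m$ be distinct and let $f_1,\dots,f_m\ge0$ be non-decreasing. If $H\ge0$ is a function of the walk and the gaps that is non-increasing in $L_{k_1},\dots,L_{k_m}$, then*
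$$\mathbb E\Big[H\prod_i f_i(L_{k_i})\Big]\le\mathbb E[H]\prod_i\mathbb E f_i(L).$$

*Proof.* A non-increasing and a non-decreasing function of one random variable have non-positive covariance. Apply this to $L_{k_1}$ with all other variables fixed. The resulting average of $H$ is still non-increasing in $L_{k_2},\dots,L_{k_m}$, so the step can be repeated. □

### 2.1 Mean Number of Explored Gaps

The prefactors below are governed by $R(t):=\mathbb EN(t)$. Set
$$b:=\beta\wedge1,\qquad \nu:=\frac1{1+b},\qquad\kappa:=\frac b{1+b},\qquad 
k_t:=\begin{cases}\Gamma(1-\beta)^{-\nu}\,t^\kappa&\text{for }\beta<1,\\ \sqrt{2t/\ln t}&\text{for }\beta=1,\\ \sqrt{t/\mu}&\text{for }\beta>1,\end{cases}$$
where $\mu=\mathbb EL=\beta/(\beta-1)$. As $\lambda\to0$, the function $\psi(\lambda):=-\ln\mathbb Ee^{-\lambda L}$ is asymptotic to $\Gamma(1-\beta)\lambda^\beta$, $\lambda\ln(1/\lambda)$ and $\mu\lambda$ in the three cases. Since $\psi$ is monotone,
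$$k_t\,\psi(yk_t/t)\to y^b\quad\text{locally uniformly in }y\ge0.\tag{3}$$

The *history* $\mathcal F_s$ consists of the steps begun by time $s$ and the lengths of the gaps entered by then. Given $\mathcal F_s$, the walk continues as a Markov chain, and the other gaps are independent copies of $L$.

**Proposition 3.** *As $t\to\infty$, $R(t)\sim\rho\,k_t$, where*
$$\rho=\Big(\frac{\nu^2}2\Big)^{\kappa}\frac{\Gamma(\nu)^2}{\Gamma(1+\kappa)}\times\begin{cases}1&\text{for the LLg}^+,\\[1mm] \dfrac{2\,\Gamma(2\nu)^2}{\Gamma(\nu)\Gamma(3\nu)}&\text{for the LLg}.\end{cases}\tag{4}$$
*Moreover, for $p>0$, $t\ge2$ and $s\le t$,*
$$\mathbb EN(t)^p\le C_pk_t^p,\qquad\mathbb E\big[(N(t)-N(s))^p\,\big|\,\mathcal F_s\big]\le C_pk_t^p .\tag{5}$$

*Proof.* See Appendix A. □

For $\beta\ge1$, Eq. (4) gives $\sqrt{\pi/2}$ and $\sqrt{8/\pi}$. These are the mean maximum of reflected Brownian motion and the mean range of Brownian motion at time $1$.

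**Lemma 4.** *For $t\ge2$ and $x,p>0$,*
$$\mathbb ES_x(t)^p\le C_p\Big(k_t\,\mathbb E(L\wedge x)^p+\mathbf 1_{\{p>1\}}(k_t\mu_x)^p\Big).$$

*Proof.* For $p\le1$, use the subadditivity of the $p$-th power and the independence of $\sigma_k$ and $L_k$. For $p>1$, write $S=S_x(t)$ and $\xi_k=L_k\wedge x$, and let $S^{(k)}$ be $S$ without its $k$-th term. Then
$$S^p=\sum_k\mathbf 1_{\{\sigma_k\le t\}}\xi_kS^{p-1}\le C\sum_k\mathbf 1_{\{\sigma_k\le t\}}\big(\xi_k^p+\xi_k(S^{(k)})^{p-1}\big).$$
As $S^{(k)}$ is non-increasing in $L_k$, Lemma 2 and Hölder's inequality give
$$\mathbb ES^p\le CR(t)\,\mathbb E\xi_1^p+C\mu_x\|N(t)\|_p\|S\|_p^{p-1}.$$
The left side is finite because $S\le xN(t)$. Young's inequality and Eq. (5) conclude the proof. □

Next we show that a particle that has found a long gap spends little time outside it. Let $D_{k,n}$ be the time spent outside gap $k$ between $\sigma_k$ and the start of its $n$-th crossing. This delay does not depend on $L_k$.

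**Lemma 5.** *(i) If $(n-1)L_k\ge t$, then $|A_k(u)-(u-\sigma_k)_+|\le D_{k,n}$ for all $u\le t$.*

*(ii) If $s\to\infty$, and $n,x$ vary so that $n^2\mu_x/x\to0$, then*
$$\sum_k\mathbb P(\sigma_k\le s,\ D_{k,n}>x)=o(k_s).$$

*Proof.* Part (i) holds because the $n$-th crossing does not start before time $t$.

For (ii), the number of steps that make up $D_{k,n}$ is stochastically bounded by the time a simple walk needs to reach $n$ from $0$. Reflection at the origin only shortens the returns to the gap. Given a walk for which this number is at most $m$, we have $\mathbb E[D_{k,n}\wedge x\mid\omega]\le m\mu_x$. Taking $m=(nx/\mu_x)^{2/3}$,
$$\mathbb P(D_{k,n}>x)\le \frac{Cn}{\sqrt m}+\frac{m\mu_x}x\le C\Big(\frac{n^2\mu_x}{x}\Big)^{1/3}$$
uniformly in $k$. For fixed $a$, the terms with $|k|\le ak_s$ therefore sum to $o(k_s)$. The others sum to at most $\mathbb E[N(s);N(s)>ak_s]\le Ck_s/a$. Let $a\to\infty$. □

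### 2.2 Displacement Moments and Multi-Time Correlations

The rescaled trajectory $r_t(\tau):=r(t\tau)/t$ belongs to the set $\mathcal L$ of $1$-Lipschitz functions on $[0,1]$ that vanish at $0$. This set is compact in the supremum norm. For a function $F$ on $\mathcal L$, put $\bar F(f):=F(f)$ for the LLg⁺ and $\bar F(f):=(F(f)+F(-f))/2$ for the LLg. Define
$$\Pi(du,d\ell):=\kappa u^{\kappa-1}du\;\beta\ell^{-\beta-1}d\ell\quad\text{on }(0,1)\times(0,\infty),\qquad p_c:=\max(\beta,2\beta-1).$$

**Theorem 6.** *Let $\beta>0$. Let $F$ be continuous on $\mathcal L$, with $|F(f)|\le C\|f\|^p$ for some $p>p_c$. Then*
$$\lim_{t\to\infty}\frac{\mathbb EF(r_t)}{R(t)\,t^{-\beta}}=\int\bar F\big(z_\ell(\cdot-u)\big)\,\Pi(du,d\ell).\tag{6}$$

*Proof.* The integrand is $O((\ell\wedge1)^p)$ and $p>\beta$, so the integral converges. Let $\pi_t:=R(t)t^{-\beta}$, which tends to $0$. Fix $\varepsilon\in(0,1)$, and let $V$ count the gaps with $\sigma_k\le t$ and $L_k>\varepsilon t$. We decompose
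$$F(r_t)=\mathbf 1_{\{V=0\}}F(r_t)-(V-1)_+F(r_t)+VF(r_t).$$

*First term.* If $V=0$, then $\|r_t\|\le S_{\varepsilon t}(t)/t$. By Lemma 4, the mean of this term is at most
$$C\varepsilon^{p-\beta}\pi_t+C\mathbf 1_{\{p>1\}}(k_t\mu_t/t)^p$$
in modulus, with $C$ independent of $\varepsilon$. The quantity $k_t\mu_t/t$ is of order $\pi_t$ for $\beta<1$, of order $\pi_t\ln t$ for $\beta=1$, and of order $t^{-1/2}$ for $\beta>1$. Since $p>p_c$, the second summand is $o(\pi_t)$ in each case.

*Second term.* $F$ is bounded, and Lemma 2 gives
$$\mathbb E(V-1)_+\le\mathbb E[V(V-1)]\le(\varepsilon t)^{-2\beta}\,\mathbb EN(t)^2=o(\pi_t).$$

*Third term.* Its mean is $\sum_k\mathbb E[F(r_t);\sigma_k\le t,L_k>\varepsilon t]$. Let $n=\lceil1/\varepsilon\rceil+1$, and let $S^{(k)}$ be $S_t(t)$ without its $k$-th term. On the $k$-th event, Lemmas 1 and 5(i) give
$$\big\|r_t-\operatorname{sgn}(k)\,z_{L_k/t}(\cdot-\sigma_k/t)\big\|\le\big(S^{(k)}+D_{k,n}\big)/t .$$
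For $\delta>0$, Lemma 2 yields
$$\begin{aligned}&\sum_k\mathbb P\big(\sigma_k\le t,\ L_k>\varepsilon t,\ S^{(k)}+D_{k,n}>2\delta t\big)\\&\qquad\le(\varepsilon t)^{-\beta}\Big(\mathbb E[N(t);S_t(t)>\delta t]+\sum_k\mathbb P(\sigma_k\le t,D_{k,n}>\delta t)\Big).\end{aligned}$$
Both terms in the bracket are $o(k_t)$. For the first, use $\mathbb ES_t(t)=R(t)\mu_t=o(t)$, the Cauchy–Schwarz inequality and Eq. (5). For the second, use Lemma 5(ii).

As $F$ is bounded and uniformly continuous, we may replace $r_t$ by the zigzag at a cost $o(\pi_t)$. Integrating over $L_k$, and using the symmetry $k\to-k$ for the LLg, we obtain
$$\mathbb E[VF(r_t)]=t^{-\beta}\int_{[0,1]}dR(tu)\int_\varepsilon^\infty\bar F\big(z_\ell(\cdot-u)\big)\beta\ell^{-\beta-1}d\ell+o(\pi_t).$$
The inner integral is continuous in $u$, and $R(tu)/R(t)\to u^\kappa$ by Proposition 3. Let $t\to\infty$ and then $\varepsilon\to0$. □

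**Corollary 7.** *Let $n>p_c$ be an integer, taken even in the case of the LLg. For $\tau_1,\dots,\tau_n\in(0,1]$,*
$$\mathbb E\prod_{i=1}^nr(t\tau_i)\sim\rho\,k_t\,t^{n-\beta}\int\prod_{i=1}^nz_\ell(\tau_i-u)\,\Pi(du,d\ell).\tag{7}$$
*For real $p>p_c$,*
$$\mathbb E|r(t)|^p\sim\rho\,c_p\,\frac{\Gamma(1+\kappa)\Gamma(p+1-\beta)}{\Gamma(p+1-\beta+\kappa)}\,k_t\,t^{p-\beta},\qquad c_p:=\int_0^\infty z_\ell(1)^p\beta\ell^{-\beta-1}d\ell .\tag{8}$$

*Proof.* Take $F(f)=\prod_if(\tau_i)$ and $F(f)=|f(1)|^p$. In the second case the integral over $\ell$ equals $c_p(1-u)^{p-\beta}$, and the integral over $u$ is a Beta integral. □

Odd correlations of the LLg vanish by symmetry. For $\beta<3/2$, the condition $n>p_c$ holds for all $n\ge2$. Appendix C shows that
$$c_1=\frac{2(1-2^{1+\beta})\zeta(-\beta)}{1-\beta}\quad(\beta<1),\qquad c_2=\frac{4\beta(1-2^{\beta-1})\zeta(1-\beta)}{(\beta-1)(2-\beta)}\quad(\beta<2),\tag{9}$$
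where $\zeta$ is the Riemann zeta function, and $c_2=2\ln2$ at $\beta=1$.

For the LLg with $\beta>1$, Eq. (8) recovers the high-moment formula of Zamparo (2023), constant included. For $\beta<1$ it proves the law $t^{p-\beta^2/(1+\beta)}$ predicted by Burioni et al. (2010) for $p>\beta$, and supplies its prefactor.

Their prediction for $p<\beta<1$ follows as well. Indeed $|r(t)|\wedge x\le S_x(t)$ gives $\mathbb P(|r(t)|\ge yt^\nu)\le Cy^{-\beta}$. Bianchi et al. (2020) proved that $r(t)/t^{\nu}$ converges in law for the LLg, so its absolute moments of order $p<\beta$ converge too.

We also need the typical motion for $\beta\ge1$. For $\beta>1$, the next lemma is the functional form of the annealed central limit theorem of Bianchi et al. (2016). Let $X$ be a standard Brownian motion for the LLg, and its modulus for the LLg⁺.

**Lemma 8.** *For $\beta\ge1$, the process $k_t\,r(t\,\cdot)/t$ converges in law to $X$, locally uniformly. The same holds conditionally on the value of $L_1$.*

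*Proof.* Let $n_j$ be the number of crossings of gap $j$ in $n=\lfloor xk_t^2\rfloor$ steps. Then $\sum_jn_j=n$ and $\max_jn_j=O_P(k_t)$, and $O_P(k_t)$ of the $n_j$ are non-zero. By Eq. (3),
$$\mathbb E[e^{-\lambda T_n/t}\mid\omega]=\exp\Big(-\sum_j\psi(\lambda n_j/t)\Big)\to e^{-\lambda x}$$
in probability. Hence $T_n/t\to x$ in probability. Eq. (3) likewise gives $k_tY_{\lfloor xk_t\rfloor}/t\to x$. Both limits are locally uniform by monotonicity, and neither depends on a single gap. Since $r$ lies between $Y_{\omega_n}$ and $Y_{\omega_{n+1}}$ on $[T_n,T_{n+1}]$, Donsker's theorem gives the claim. □

For $1<q<\beta$, Lemma 4 bounds $\sup_{u\le t}|r(u)|/\sqrt t$ in $L^q$. Thus $M(t):=\mathbb E|r(t)|\sim\sqrt{2\mu t/\pi}$ for $\beta>1$. Together with Eq. (8), this gives
$$M(t)\asymp k_t\mu_t\asymp\begin{cases}t^{1-\alpha}&\text{for }\beta<1,\\ t^{1/2}&\text{for }\beta>1,\end{cases}\qquad\text{and}\qquad t/k_t=O(M(t))\ \text{ in both cases}.\tag{10}$$

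### 2.3 Position-Position Correlations in the Lévy-Lorentz Gas

Let $t\to\infty$, and let $s=s(t)\le t$ stay above a positive constant. The behaviour of $\varphi(s,t)$ depends on how $s$ compares with the crossover time
$$s_*:=\begin{cases}t^{1/(1+\beta)}&\text{for }\beta<1,\\ t^{1/(4-2\beta)}&\text{for }1<\beta<3/2,\\ t&\text{for }\beta\ge3/2.\end{cases}$$
Using Eq. (2), we write $r(s)r(t)=\Sigma_{\rm d}+\Sigma_{\rm o}$, where
$$\Sigma_{\rm d}:=\sum_kz_{L_k}(A_k(s))\,z_{L_k}(A_k(t))$$
and $\Sigma_{\rm o}$ collects the products of distinct gaps. Lemma 2 gives
$$\mathbb E|\Sigma_{\rm o}|\le\mu_s\mu_t\,\mathbb E[N(s)N(t)]\le C\,k_s\mu_s\,k_t\mu_t .\tag{11}$$
For $\beta<2$ the diagonal part is described by the positive continuous function
$$G(y):=\int z_\ell(1-u)\,z_\ell(y-u)\,\Pi(du,d\ell),\qquad y\ge1 .\tag{12}$$

#### 2.3.1 Scaling of $\varphi(s,t)$ for $\beta<3/2$ and $s\gg s_*$

**Lemma 9.** *Let $s\to\infty$. Then $\mathbb E\Sigma_{\rm d}\sim R(s)s^{2-\beta}G(t/s)$ in each of the following cases:*

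1. *$\beta<2$ and $t/s$ is bounded;*
2. *$\beta<1$ and $t/s\to\infty$;*
3. *$1<\beta<2$, $t/s\to\infty$ and $s^2/t\to\infty$.*

*Moreover, as $y\to\infty$,*
$$G(y)\sim\frac{c_1\,y^{1-\beta}}{1+\kappa}\quad(\beta<1),\qquad\frac{G(y)}{G(1)}\to\frac{\beta}{2c_2}\int_0^\infty z_\ell(1)\,\ell^{-\beta}d\ell\quad(1<\beta<2).\tag{13}$$

*Proof.* Only gaps with $\sigma_k\le s$ contribute to $\Sigma_{\rm d}$. In each case we let $s\to\infty$, then $\delta\to0$, and then $\varepsilon\to0$.

*Case 1.* Passing to subsequences, assume $t/s\to y$. Gaps with $L_k\le\varepsilon s$ contribute at most $R(s)\mathbb E[L^2;L\le\varepsilon s]\le CR(s)(\varepsilon s)^{2-\beta}$.

For the other gaps, apply Lemma 5 with a fixed $n\ge 1+t/(\varepsilon s)$. Replacing $A_k(s)$ and $A_k(t)$ by $s-\sigma_k$ and $t-\sigma_k$ costs at most
$$2t(\varepsilon s)^{-\beta}\Big(\delta sR(s)+t\sum_k\mathbb P(\sigma_k\le s,D_{k,n}>\delta s)\Big)\le C_\varepsilon(\delta+o(1))R(s)s^{2-\beta}.$$
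The remaining sum is evaluated as at the end of the proof of Theorem 6.

*Case 2.* Gaps with $L_k\le\varepsilon t$ contribute at most $CR(s)s(\varepsilon t)^{1-\beta}$. If $L_k>\varepsilon t>s$ and $\sigma_k\le s$, then $z_{L_k}(A_k(s))=s-\sigma_k$, and $|A_k(t)-t|\le s+D_{k,n}$ with $n=\lceil1/\varepsilon\rceil+1$. By Lemma 5(ii) with $x=\delta t$, these gaps contribute
$$\sum_k\mathbb E(s-\sigma_k)_+\;\mathbb E[z_L(t);L>\varepsilon t]+o\big(R(s)st^{1-\beta}\big).$$
The sum equals $\int_0^sR(u)du\sim sR(s)/(1+\kappa)$. The last mean equals $t^{1-\beta}(c_1+O(\varepsilon^{1-\beta}))$. Hence $\mathbb E\Sigma_{\rm d}\sim c_1R(s)st^{1-\beta}/(1+\kappa)$.

In Eq. (12), the range $\ell<1$ contributes $O(1)$, while $z_\ell(1-u)=1-u$ for $\ell\ge1$. This gives the first part of Eq. (13), and with it the claim.

*Case 3.* Gaps with $L_k\notin[\varepsilon s,s/\varepsilon]$ contribute at most
$$R(s)\big(\mathbb E[L^2;L<\varepsilon s]+s\,\mathbb E[L;L>s/\varepsilon]\big)\le C(\varepsilon^{2-\beta}+\varepsilon^{\beta-1})R(s)s^{2-\beta}.$$
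For the other gaps, replace $A_k(s)$ by $s-\sigma_k$ as in Case 1, now bounding the second factor by $s/\varepsilon$. Let $n_*=\lceil t/(\varepsilon s)\rceil+1$. Since $n_*^2=o(t)$, Lemma 5(ii) allows us to discard the events $D_{k,n_*}>\delta t$.

Fix the walk and all gaps except $k$, with $\sigma_k\le s$ and $D_{k,n_*}\le\delta t$, and regard $\ell=L_k$ as the variable. For $n\le n_*$, the numbers $\tau_n:=t-\sigma_k-D_{k,n}$ are non-increasing and lie in $[t/2,t]$. The particle is on its $n$-th crossing at time $t$ exactly when
$$\ell\in I_n:=\big(\tau_n/n,\ \tau_n/(n-1)\big],$$
and then $z_\ell(A_k(t))=\ell\,z_1(\tau_n/\ell)$.

The intervals $I_n$, $n\le n_*$, and the holes between them cover $[\varepsilon s,s/\varepsilon]$. Only indices $n\ge\varepsilon t/(2s)$ occur there. This has three consequences.

- The hole between $I_{n+1}$ and $I_n$ has length $(D_{k,n+1}-D_{k,n})/n$, so the holes have total length at most $2\delta s/\varepsilon$.
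- Each $I_n$ has length $O(s^2/t)=o(s)$.
- On $I_n$, the ratio $\tau_n/\ell$ runs through $[n-1,n)$ with a derivative that is constant up to a factor $1+O(1/n)$. Hence $z_1(\tau_n/\ell)$ has mean $1/2+O(1/n)$ on $I_n$.

The remaining weight $z_\ell(s-\sigma_k)\beta\ell^{-\beta}$ is $s^{1-\beta}$ times a uniformly Lipschitz function of $\ell/s$. In the integral over $\ell$ we may therefore replace $z_\ell(A_k(t))$ by $\ell/2$, with error at most $C_\varepsilon(\delta+o(1))s^{2-\beta}$. Summing over $k$,
$$\frac{\mathbb E\Sigma_{\rm d}}{R(s)s^{2-\beta}}\to\int z_\ell(1-u)\,\frac\ell2\,\Pi(du,d\ell).$$
The same averaging without delays shows that $G(y)$ tends to this integral. Here and in $G(1)$, the integral over $\ell$ is proportional to $(1-u)^{2-\beta}$. Taking the ratio gives the second part of Eq. (13). □

**Theorem 10.** *Let $0<\beta<3/2$. Suppose that $t/s$ is bounded, or that $\beta\ne1$ and $s/s_*\to\infty$. Then*
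$$\varphi(s,t)\sim\rho\,k_s\,s^{2-\beta}\,G(t/s).\tag{14}$$

*Proof.* Passing to subsequences, we may assume that $t/s$ is bounded or diverges. Lemma 9 applies, since $s_*>\sqrt t$ for $\beta>1$.

Divide the bound (11) by the right side of Eq. (14). By Eq. (13), the quotient is $O((s_*/s)^\beta)$ for $\beta<1$ and $O((s_*/s)^{2-\beta})$ for $1<\beta<3/2$. For $\beta=1$ and bounded $t/s$ it is $O(k_t\ln^2t/t)$. In all cases it tends to $0$. □

#### 2.3.2 Scaling of $\varphi(s,t)$ for $\beta\ge3/2$ and $s\asymp t$

**Theorem 11.** *Let $\beta\ge3/2$ and $t/s\to y<\infty$. Then*
$$\frac{\varphi(s,t)}s\to\mu\,\mathbb E[X(1)X(y)]+\mathbf 1_{\{\beta=3/2\}}\frac{\rho}{\sqrt\mu}\,G(y).$$

*Proof.* Fix $1<q<3/2$. By subadditivity, $\mathbb E\Sigma_{\rm d}^{q/2}\le R(t)\mathbb EL^q=O(\sqrt t)$, so $\Sigma_{\rm d}=o_P(t)$. By Lemma 8, $\Sigma_{\rm o}/s$ therefore converges in law to $\mu X(1)X(y)$. Its mean converges too, because Jensen's inequality and Lemma 2 give
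$$\mathbb E|\Sigma_{\rm o}|^q\le\mathbb E\Big[N(t)^{2q-2}\sum_{j\ne k}L_j^qL_k^q\mathbf 1_{\{\sigma_j,\sigma_k\le t\}}\Big]\le(\mathbb EL^q)^2\,\mathbb EN(t)^{2q}=O(t^q).$$
For $\beta>3/2$, $\mathbb E\Sigma_{\rm d}\le R(t)\mathbb E(L\wedge t)^2=o(t)$. For $\beta=3/2$, use Lemma 9. □

#### 2.3.3 Scaling of $\varphi(s,t)$ for $s\ll s_*$

In this regime the region explored by time $s$ is too small to affect the mean position at time $t$.

**Lemma 12.** *Let $\beta\ne1$, $s=o(t)$ and $\eta_t\to0$. Uniformly over the histories in*
$$\mathcal G:=\{N(s)\le\eta_tk_t,\ \ S_\infty(s)\le\eta_t\,t/k_t\},$$
*one has $\mathbb E[r(t)\mid\mathcal F_s]=\mathbb Er(t)+o(M(t))$.*

*Proof.* See Appendix B. □

**Theorem 13.** *Let $\beta\ne1$ and $s/s_*\to0$, which includes the case of fixed $s>0$. Then*
$$\varphi(s,t)\sim M(s)M(t)\ \text{ for the LLg}^+,\qquad\varphi(s,t)=o\big(M(s)M(t)\big)\ \text{ for the LLg}.\tag{15}$$

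*Proof.* We have $\mathbb Er=M$ for the LLg⁺ and $\mathbb Er=0$ for the LLg. It therefore suffices to show that
$$\varphi(s,t)-\mathbb Er(s)\,\mathbb Er(t)=\mathbb E\Big[r(s)\big(\mathbb E[r(t)\mid\mathcal F_s]-\mathbb Er(t)\big)\Big]$$
is $o(M(s)M(t))$. Lemma 12 gives this for the contribution of $\mathcal G$.

By Eqs. (2), (5) and (10), $\mathbb E[|r(t)|\mid\mathcal F_s]\le S_t(s)+CM(t)$. The contribution of $\mathcal G^c$ is thus at most
$$\mathbb E[S_s(s)S_t(s)]+CM(t)\,\mathbb E[S_s(s);\mathcal G^c].\tag{16}$$
Let $\chi=\beta$ for $\beta<1$, and $\chi=\max(2-\beta,1/2)$ for $\beta>1$. For $x\ge1$, Lemma 2 gives
$$\mathbb E[S_s(s)S_x(s)]\le R(s)\,\mathbb E[(L\wedge s)(L\wedge x)]+\mu_s\mu_x\mathbb EN(s)^2\le CM(s)\,s^\chi x^{1-b}.$$
Put $e_t:=(s/s_*)^\chi\to0$, and note that $s_*^\chi=t^\kappa$. Taking $x=t$ shows that the first term of (16) is $O(e_tM(s)M(t))$.

For the second term take $x=t/k_t$, so that $x^b\asymp t^\kappa$. For $\eta_t<1$,
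$$\mathbf 1_{\mathcal G^c}\le\frac1{\eta_t}\Big(\frac{N(s)}{k_t}+\frac{S_x(s)}x\Big).$$
Lemma 2 also gives $\mathbb E[S_s(s)N(s)]\le\mu_s\mathbb EN(s)^2\le CM(s)k_s$. Hence
$$\mathbb E[S_s(s);\mathcal G^c]\le CM(s)\,(k_s/k_t+e_t)/\eta_t .$$
The choice $\eta_t=(k_s/k_t+e_t)^{1/2}$ makes this $o(M(s))$. □

## 3 Comparison of the Lévy-Lorentz Gas with the SM

### 3.1 The Three Conjectured Scalings

With $\gamma=2-\alpha$ from Eq. (1), Giberti et al. (2019) conjectured the following for the LLg⁺ as $t\to\infty$, with non-zero constants $C_i$:

- **(a)** $\varphi(s,t)\sim C_1\frac{2s}{\gamma-1}\,t^{\gamma-1}$ for fixed $s>0$;
- **(b)** $\varphi(t,t+\tau)\sim C_2\frac4\gamma\,t^\gamma$ for fixed $\tau>0$;
- **(c)** $\varphi(t,t+\ell t^q)\sim C_3\frac4\gamma\,t^\gamma$ for fixed $\ell>0$ and $0<q<1$.

In (a), they fitted one constant $C_1$ for all $s$, in accordance with the SM.

**Corollary 14.** *For the LLg⁺:*

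1. *Conjectures (b) and (c) hold for every $\beta\ne1$, with $C_2=C_3$ independent of $\tau$, $\ell$ and $q$. For $\beta=1$ they fail, because both correlations are of order $t^{3/2}/\sqrt{\ln t}$.*
2. *For $\beta<1$, relation (a) holds with $C_1$ proportional to $M(s)/s$. Thus $C_1$ depends on $s$, and it decays like $s^{-\alpha}$.*
3. *For $\beta\ge1$, conjecture (a) fails: $\varphi(s,t)/t^{\gamma-1}\to\infty$.*

*Proof.* Item 1 is the case $t/s\to1$ of Theorems 10 and 11. Item 2 follows from Theorem 13 and Eq. (8) with $p=1$.

For item 3, note that $r\ge0$, and that $r(s)=s$ on the event $L_1>s$. Lemma 8 and Fatou's lemma give $\varphi(s,t)\ge c\,t/k_t$ for large $t$, with $c>0$. For $\beta>1$ this is of order $\sqrt t$, while $\gamma-1<1/2$. For $\beta=1$ it is of order $\sqrt{t\ln t}$, while $\gamma-1=1/2$. □

For a general minimal spacing $r_0$, the position is $r_0\,r(t/r_0)$. For $\beta<1$, Eqs. (4) and (8) then give
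$$C_2=C_3=\frac{\gamma}{4}\,r_0^{\alpha}\,c_2\,\Big(\frac{\nu^2}2\Big)^{\kappa}\frac{\Gamma(\nu)^2\,\Gamma(3-\beta)}{\Gamma(1-\beta)^{\nu}\,\Gamma(3-\alpha)} .$$
At $\beta=r_0=0.1$ this expression equals $0.45$ to two decimals, which is the value Giberti et al. fitted to their simulations. At this $\beta$, the factor $s^{-\alpha}$ varies by only about $2\%$ over their range $500\le s\le5000$. This is consistent with the collapse they reported for (a).

### 3.2 The Two-Time Scaling Function

For the SM with $1<\gamma<2$, the ratio of the correlations at times $(s,ys)$ and $(s,s)$ tends to
$$G_{\rm SM}(y)=1+\frac{\gamma}{2(\gamma-1)}\big(y^{\gamma-1}-1\big)$$
(Giberti et al., 2019; Vollmer et al., 2021). This function is increasing, with slope $\gamma/2$ at $y=1$. Theorem 10 proves that the gas has a scaling form of the kind proposed by Vollmer et al., with limit $G(y)/G(1)$. The two functions are different.

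**Proposition 15.** *Let $0<\beta<3/2$. There is $d_\beta>0$ such that*
$$\frac{G(1+h)}{G(1)}=1+\frac\gamma2h-(d_\beta+o(1))\,h^{2-\beta}\qquad\text{as }h\downarrow0 .\tag{17}$$
*As $y\to\infty$, $G(y)\asymp y^{1-\beta}$ for $\beta<1$, $G(y)=O(\ln y)$ for $\beta=1$, and*
$$\frac{G(y)}{G(1)}\to\frac{2^\beta-1}{2^{\beta+1}-4}\qquad\text{for }\beta>1 .\tag{18}$$
*In particular, $G(y)/G_{\rm SM}(y)\to0$ for every $\beta\in(0,3/2)$.*

*Proof.* Extend $\Pi$ to all $u>0$ by the same formula. Since $\gamma=2-\beta+\kappa$, scaling gives $\int z_\ell(y-u)^2\,d\Pi=y^\gamma G(1)$. Therefore
$$2G(1+h)=G(1)\big(1+(1+h)^\gamma\big)-\int\big(z_\ell(1+h-u)-z_\ell(1-u)\big)^2d\Pi .$$
After the substitution $\ell=h\lambda$, the last integral becomes
$$h^{2-\beta}\int_0^\infty\beta\lambda^{-\beta-1}d\lambda\int_0^{1+h}\kappa u^{\kappa-1}\Big[z_\lambda\Big(\frac{1-u}h+1\Big)-z_\lambda\Big(\frac{1-u}h\Big)\Big]^2du .$$
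The squared bracket is at most $(1\wedge\lambda)^2$. For $u<1$ it is periodic in $u$ with period $2\lambda h$. The inner integral thus tends to the mean over one period, which is positive for almost every $\lambda$. Dominated convergence gives Eq. (17).

For large $y$, the case $\beta<1$ is Eq. (13). For $\beta=1$,
$$G(y)\le\int_0^\infty(\ell\wedge1)(\ell\wedge y)\ell^{-2}d\ell=2+\ln y .$$
For $\beta>1$, the integral in Eq. (13) is $(\beta-1)^{-1}$ times the constant $c_1$ evaluated at index $\beta-1$. Eq. (9) then gives Eq. (18). The last claim follows from $\gamma-1>\max(1-\beta,0)$. □

For $\beta<1$ the two scaling functions have the same initial slope. For $1<\beta<3/2$ the correlation of the gas initially *decreases* with the lag, whereas that of the SM increases.

The growth exponents differ too once the lag is $s^q$ with $q>1$. For $\beta<1$ the SM correlation grows like $s^{1+q(1-\alpha)}$ (Giberti et al., 2019). For the LLg⁺ and $q\ne1+\beta$, Theorems 10 and 13 give instead
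$$\varphi(s,s+s^q)\asymp s^{\,1+q(1-\alpha)-\min\{(q-1)\kappa,\ \alpha\}} .$$

## 4 Discussion

Position-position auto-correlations do distinguish the SM from the Lévy-Lorentz gas. The reason is visible in Eq. (6). In the SM every long flight starts at time zero, and one exponent $\alpha$ describes its length. In the gas a long flight starts at a random time, governed by $\kappa$, and has a length governed by $\beta$. The exponents of the high moments depend only on the difference $\alpha=\beta-\kappa$. Correlations at well separated times resolve the two exponents.

The results also clarify the relation between the LLg and the LLg⁺. In the regime of Theorem 10 they share the function $G$ and differ only by the factor in Eq. (4). For $s\ll s_*$ their correlations have different orders of magnitude.

Some boundary cases remain open. We have not determined the leading term of $\varphi$ in the window $s\asymp s_*$ for $\beta<3/2$, nor for $\beta=1$ with $t/s\to\infty$. For the two-sided gas with $s\ll s_*$, Eq. (15) is only an upper bound. The critical moment $p=\beta\le1$ is not covered by Corollary 7.

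## Appendix A. The Number of Explored Gaps

We prove Proposition 3. Collision times were treated as sums of gap lengths weighted by crossing numbers in Bianchi et al. (2020). The Ray–Knight theorem was used for the related trap model by Cabezas (2011).

**Entrance times.** Let $k>0$, and let $n_j$ be the number of crossings of gap $j$ before $\sigma_k$. Then
$$\mathbb Ee^{-\sigma_k/t}=\mathbb E\exp\Big(-\sum_j\psi(n_j/t)\Big).$$
We use the Ray–Knight theorem for the simple walk (Knight, 1963). If $k/k_t\to x>0$, the process $v\mapsto n_{k-\lfloor vk_t\rfloor}/k_t$ converges in law, locally uniformly, to a diffusion $Q$ with $Q_0=0$. Its generator is $2y\partial_y^2+2\partial_y$ for $v\le x$, and $2y\partial_y^2$ for $v>x$.

For the LLg⁺ only the part $v\le x$ is present, since the reflected walk is the simple walk with its negative excursions removed. For the LLg, the walk reaches $-ak$ before $k$ with probability at most $1/(1+a)$, so the range of $v$ may be truncated. By Eq. (3),
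$$\mathbb Ee^{-\sigma_k/t}\to\mathbb E\Big[e^{-\int_0^xQ_v^b\,dv}\,h(Q_x)\Big].\tag{19}$$
Here $h=1$ for the LLg⁺. For the LLg, the Feynman–Kac formula identifies $h$ as the bounded solution of $2yh''=y^bh$ with $h(0)=1$. In terms of the modified Bessel function $K_\nu$,
$$h(y)=\frac{2^{1-\nu}}{\Gamma(\nu)}\,w^\nu K_\nu(w),\qquad w:=\sqrt2\,\nu\,y^{1/(2\nu)} .$$

**Tail bound.** Let $m=\lceil k_t\rceil$. For $i\ge0$, consider the time spent to the right of $Y_{im}$ before gap $(i+1)m$ is entered. These times involve disjoint sets of gaps and disjoint pieces of the walk. They are independent copies of the time $\sigma_m$ of the LLg⁺.

By Eq. (19) with $x=1$, there is thus $q<1$ such that, for large $t$ and all $k$,
$$e^{-1}\,\mathbb P(\sigma_k\le t)\le\mathbb Ee^{-\sigma_k/t}\le q^{\lfloor|k|/m\rfloor}.\tag{20}$$
Hence $N(t)/k_t$ has uniformly exponential tails, which proves the first bound in Eq. (5). The second follows by starting the blocks at the two ends of the region explored in $\mathcal F_s$. Bounded values of $t$ are covered by monotonicity.

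**The constant.** By Eqs. (19) and (20) and dominated convergence,
$$\frac1{k_t}\int_{[0,\infty)} e^{-u/t}dR(u)=\frac1{k_t}\sum_k\mathbb Ee^{-\sigma_k/t}\to\mathcal I:=\int_0^\infty\mathbb E\Big[e^{-\int_0^xQ_v^b\,dv}H(Q_x)\Big]dx,$$
where $H=1$ for the LLg⁺ and $H=2h$ for the LLg. Karamata's Tauberian theorem (Bingham et al., 1987, Theorem 1.7.1) gives $R(t)\sim\mathcal I\,k_t/\Gamma(1+\kappa)$.

The number $\mathcal I$ is the integral of $H$ against the Green function, started at $0$, of the operator $f\mapsto(2yf')'-y^bf$. Its increasing and decreasing null solutions are the Bessel functions $I_0(w)$ and $K_0(w)$. Their Wronskian with respect to $2y\,\partial_y$ equals $1/\nu$. The Green function started at $0$ is therefore $\nu K_0(w)$ (Borodin and Salminen, 2002, Chapter II), and
$$\mathcal I=\nu\int_0^\infty K_0(w)H\,dy=(2\nu^2)^{\kappa}\int_0^\infty w^{2\nu-1}K_0(w)H\,dw .$$
Eq. (4) now follows from the integrals (Gradshteyn and Ryzhik, 2007, 6.561.16 and 6.576.4)
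$$\int_0^\infty w^{2\nu-1}K_0\,dw=2^{2\nu-2}\Gamma(\nu)^2,\qquad\int_0^\infty w^{3\nu-1}K_0K_\nu\,dw=2^{3\nu-3}\frac{\Gamma(\nu)^2\Gamma(2\nu)^2}{\Gamma(3\nu)} .\qquad\square$$

## Appendix B. Loss of Memory

We prove Lemma 12. Choose an arbitrary history in $\mathcal G$ for each $t$. Probabilities and means below are conditional on it.

**Coupling.** Let $\theta_0$ be the number of steps begun by time $s$, and $W$ the set of gaps entered by then. Let $\theta$ be the first index $n\ge\theta_0$ with $\omega_n=0$, and $W'\supset W$ the set of gaps crossed in the first $\theta$ steps.

Put $\tilde L_k=L_k$ for $k\notin W$, and let $\tilde L_k$, $k\in W$, be new independent copies of $L$. Let $\tilde r$ be the motion built from the walk $(\omega_{\theta+n})_{n\ge0}$ and the gaps $\tilde L$. It has the unconditioned law of $r$. Quantities that refer to it carry a tilde.

Let $\tilde n$ be the number of steps that $\tilde r$ has begun by time $2t$. Let $J$ be the largest number of crossings of one gap in the steps $\theta_0+1,\dots,\theta+\tilde n$. Set $\Lambda:=\sum_{k\in W'}(L_k+\tilde L_k)$. We have four estimates.

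- Since $|\omega_{\theta_0}|\le N(s)=o(k_t)$, we have $\theta-\theta_0=o_P(k_t^2)$ and $\#W'=o_P(k_t)$.
- By Eq. (3), a sum of $o(k_t)$ independent copies of $L$ is $o_P(t/k_t)$. The set $W'$ depends only on the walk, and $S_\infty(s)=o(t/k_t)$. Hence $\Lambda=o_P(t/k_t)$.
- Since $\tilde N(2t)=O_P(k_t)$, we have $\tilde n=O_P(k_t^2)$, and so $J=O_P(k_t)$.
- We have $T_{\theta_0}\le s+S_\infty(s)=o(t)$.

For fixed $\delta\in(0,1)$, the event
$$\mathcal E:=\{T_{\theta_0}+J\Lambda\le\delta t,\ \ \Lambda\le\delta t/k_t\}$$
therefore has probability tending to $1$.

**On $\mathcal E$.** Match each point of step $n\le\tilde n$ of $\tilde r$ with the point at the same fraction of step $\theta+n$ of $r$. Matched times differ by at most $T_{\theta_0}+J\Lambda$, and matched positions by at most $\Lambda$. Consequently,
$$|r(t)-\tilde r(t)|\le\delta t/k_t+\sup_{|h|\le\delta t}|\tilde r(t+h)-\tilde r(t)| .$$
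Divide the mean of the right side by $M(t)$, and let $t\to\infty$ and then $\delta\to0$. The first term vanishes by Eq. (10). For $\beta<1$ the second is $O(\delta^{1-\beta})$, by Theorem 6 at time $2t$ with $p=1$. For $\beta>1$ it vanishes by Lemma 8 and the $L^q$ bound stated after it.

**On $\mathcal E^c$.** By Lemma 1,
$$|r(t)|+|\tilde r(t)|\le S_\infty(s)+\sum_{k\notin W}(L_k\wedge t)\mathbf 1_{\{\sigma_k\le t\}}+\sum_k(\tilde L_k\wedge t)\mathbf 1_{\{\tilde\sigma_k\le t\}} .$$
Condition also on the whole walk. A length $L_k=\tilde L_k$ with $k\notin W'$ affects $\mathcal E$ only through $\tilde n$. Increasing it cannot increase $\tilde n$ or $J$. So $\mathbf 1_{\mathcal E^c}$ is non-increasing in this length, and Lemma 2 applies to the corresponding terms.

For $k\in W'$ we drop the factor $\mathbf 1_{\mathcal E^c}$, and use the independence of a gap length and its entrance time. Altogether,
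$$\mathbb E\big[|r(t)|+|\tilde r(t)|;\mathcal E^c\big]\le S_\infty(s)+\mu_t\,\mathbb E\Big[(N(t)+\tilde N(t))\mathbf 1_{\mathcal E^c}+N(t)\wedge\#W'+\tilde N(t)\wedge\#W'\Big].$$
Divided by $k_t$, the variable in the last bracket tends to $0$ in probability and is bounded in $L^2$ by Eq. (5). Its mean is thus $o(k_t)$. By Eq. (10), the right side is $o(M(t))$.

Hence $\mathbb E|r(t)-\tilde r(t)|=o(M(t))$. The histories were arbitrary, so the estimate is uniform on $\mathcal G$. □

## Appendix C. The Constants $c_1$ and $c_2$

The substitution $x=1/\ell$ gives $c_p=\beta\int_0^\infty z_1(x)^px^{\beta-p-1}dx$. The derivative $z_1'$ alternates between $1$ and $-1$, and $(z_1^2)''=2-4\sum_{j\ge1}\delta_{2j-1}$ on $(0,\infty)$. Integrating by parts on $[0,2n]$, once for $c_1$ and twice for $c_2$, we find
$$c_1=\frac1{1-\beta}\lim_{n\to\infty}\Big[(2n)^\beta+2\sum_{j=1}^{2n}(-1)^{j+1}j^\beta\Big],$$
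$$c_2=\frac{\beta}{(1-\beta)(2-\beta)}\lim_{n\to\infty}\Big[\frac{2(2n)^\beta}\beta-4\sum_{j=1}^n(2j-1)^{\beta-1}\Big]\qquad(\beta\neq1).$$
For $\beta<1$ and $\beta<2$ respectively, the Euler–Maclaurin formula gives
$$\sum_{j=1}^{2n}(-1)^{j+1}j^\beta=-\frac{(2n)^\beta}2+(1-2^{1+\beta})\zeta(-\beta)+o(1),$$
$$\sum_{j=1}^n(2j-1)^{\beta-1}=\frac{(2n)^\beta}{2\beta}+(1-2^{\beta-1})\zeta(1-\beta)+o(1).$$
This proves Eq. (9). The value at $\beta=1$ follows by continuity. □
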